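\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}
\title[Divergence in Exterior Algebras]
{Divergence in Exterior Algebras and Amitsur--Levitzki type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
   This article gives short proofs of the three Cayley--Hamilton type theorems
   in Itoh's work on invariant theory in exterior algebras,
   including his refinement of the Kostant--Rowen identity for alternating matrices.

   These theorems concern generic matrices with anticommuting entries.
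   We show that a divergence operator, applied twice, lowers an even power
   of such a matrix by two, up to an explicit scalar.
   High powers vanish for reasons of degree,
   and this vanishing descends until the scalar becomes zero.
   One more divergence then gives the Cayley--Hamilton type theorem.
   The argument rests on the Leibniz rule, and uses neither invariant theory
   nor the ordinary Cayley--Hamilton theorem.
\end{abstract}
\maketitle

\section*{Introduction}

Itoh \cite{I} proved three Cayley--Hamilton type theorems over exterior algebras,
each accompanied by an Amitsur--Levitzki type identity
and a description of an algebra of invariants.
In this article, we obtain the three theorems by one elementary method,
and then recover the accompanying results.
Throughout, $V$ is a complex vector space of dimension~$n$.

\subsection{}
Let $X$ be the generic $n \times n$ matrix with anticommuting entries,
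which lie in $\Lambda(V \otimes V^*)$.
The first theorem reads as follows (Theorem~\ref{thm:CH1}):
\begin{equation}\label{eq:CH1}
   nX^{2n-1} = \sum_{j=0}^{n-1} \tr(X^{2j+1}) X^{2n-2-2j}.
\end{equation}
Our tool is the divergence of a matrix $F$, given by
$(\nabla F)_{il} = \sum_j \partial F_{jl}/\partial x_{ji}$.
It satisfies
$$
   \nabla^2 X^{2r} = (n^2 - r^2) X^{2r-2}.
$$
Since $X^{2r} = 0$ for large $r$, descending induction gives $X^{2n} = 0$,
which is the Amitsur--Levitzki theorem \cite{AL}.
The relation (\ref{eq:CH1}) is the equation $\nabla X^{2n} = 0$ written out.

\begin{remark}
   The use of anticommuting entries in this subject is due to Rosset \cite{Ros},
   who derived $X^{2n} = 0$ from the ordinary Cayley--Hamilton theorem for $X^2$
   (see also \cite{P}).
   Bre\v{s}ar, Procesi and \v{S}penko \cite{BPS} found (\ref{eq:CH1}) independently of Itoh,
   again from the ordinary Cayley--Hamilton theorem.
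   Those proofs are already short.
   Ours needs less, and it carries over to the harder cases with almost no change.
\end{remark}

\subsection{}
The main simplification concerns the generic alternating matrix $A$ with anticommuting entries,
which lie in $\Lambda(\Lambda_2(V))$.
For $n \geq 2$, the second theorem reads as follows (Theorem~\ref{thm:CH2}):
\begin{equation}\label{eq:CH2}
\begin{aligned}
   (n-2)A^{2n-3} &= \sum_{j=0}^{m-2} \tr(A^{4j+3}) A^{2n-6-4j}, &\qquad n &= 2m, \\
   nA^{2n-3} &= \sum_{j=0}^{m-1} \tr(A^{4j+3}) A^{2n-6-4j}, &\qquad n &= 2m+1.
\end{aligned}
\end{equation}
It refines the standard identity of degree $2n-2$ for alternating matrices,
due to Kostant \cite{K1} for even $n$ and to Rowen \cite{Row1} in general
(see \cite{H}, \cite{K2}, \cite{Row2} for other approaches).
Itoh proved (\ref{eq:CH2}) by evaluating an alternating sum over $S_{n+1}$
through a system of nine recurrence relations.
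Dolce \cite{D} obtained the case of odd $n$ from the structure of a module of covariants.

We replace these arguments by the formula
$$
   \nabla^2 A^{2r} = (n-1-r)(n+r-c) A^{2r-2},
$$
where $c = 0$ for even $r$ and $c = 2$ for odd $r$.
The descent now stops at $A^{2n-2} = 0$, which is the Kostant--Rowen theorem.
Both lines of (\ref{eq:CH2}) are the equation $\nabla A^{2n-2} = 0$.

\subsection{}
The third theorem involves $A$ together with a generic symmetric matrix $B$,
over $\Lambda(\Lambda_2(V) \oplus S_2(V^*))$.
It states that $(AB)^{n-1}A = 0$ (Theorem~\ref{thm:CH3}),
and was also proved in \cite{I} by recurrence relations for alternating sums.
Here we have one divergence for each matrix, and
$$
   \nabla_A \nabla_B (BA)^r = (n^2 - r^2)(BA)^{r-1}.
$$
The theorem is the equation $\nabla_B (BA)^n = 0$.

\subsection{}
Differentiation in exterior algebras is an old device.
The rules in Section~\ref{sec:div} are versions of the splitting and joining rules
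for traces used in matrix models (see \cite{SS} for models with anticommuting entries).
Contractions and the Koszul boundary were used to construct covariants
by De Concini, Papi and Procesi \cite{DPP}, following Kostant.
The contribution of this article is the three lowering formulas above
and the descent based on them, which we have not found in the literature.

Only the descriptions of the algebras of invariants require outside results,
namely complete reducibility and the first fundamental theorem for tensors.
In those parts we follow the arguments of \cite{I},
except that a restriction from size $2m$ to size $2m-1$
replaces the Pfaffian construction used there.

\section{Divergence of matrices over exterior algebras}\label{sec:div}

Fix a basis $e_1,\ldots,e_n$ of $V$, orthonormal when $O(V)$ is considered,
and the dual basis $e^*_1,\ldots,e^*_n$. We put
$$
   x_{ij} = e_i \otimes e^*_j \in V \otimes V^*, \qquad
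   a_{ij} = e_i \wedge e_j \in \Lambda_2(V), \qquad
   b_{ij} = e^*_i e^*_j \in S_2(V^*),
$$
and $X = (x_{ij})$, $A = (a_{ij})$, $B = (b_{ij})$.
Thus ${}^t\!A = -A$ and ${}^t\!B = B$.
We regard these entries as elements of degree one of an exterior algebra $\Lambda$,
which is one of the three in the Introduction.
As $\Lambda$ is finite dimensional, all sufficiently long products of these matrices vanish.
The zeroth power of a matrix is the unit matrix $I$,
and \emph{negative powers are read as $0$}.

If the entries of $P$, $Q \in \Mat_{n,n}(\Lambda)$ are homogeneous
of degrees $p$, $q$, respectively, then
\begin{equation}\label{eq:signs}
   \tr(PQ) = (-1)^{pq} \tr(QP), \qquad
   {}^t(PQ) = (-1)^{pq} \,{}^tQ \,{}^t\!P.
\end{equation}

Let $Y$ be $X$, $A$ or $B$, and put $\varepsilon = 0$, $-1$ or $1$ accordingly.
Taking $P = Y$ and $Q = Y^{2r-1}$ in (\ref{eq:signs}), we get
\begin{equation}\label{eq:even}
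   \tr(Y^{2r}) = 0 \qquad (r \geq 1).
\end{equation}
Every linear form on the degree one part of $\Lambda$ extends uniquely
to a linear operator $\partial$ on $\Lambda$ obeying the Leibniz rule
$\partial(fg) = (\partial f) g + (-1)^{\deg f} f \,\partial g$.
We apply such operators to matrices entrywise, and define $\partial_{ij}$ by
$$
   \partial_{ij} Y = E_{ij} + \varepsilon E_{ji},
$$
where the $E_{ij}$ are the matrix units.
This is consistent, because the right hand side has the same symmetry as $Y$.
When both $A$ and $B$ are present,
the operators attached to one of them are defined to annihilate the other.
The \emph{divergence} with respect to $Y$ is the linear operator
$$
   \nabla_Y F = \sum_{i,j=1}^n E_{ij} \,\partial_{ji} F,
   \qquad F \in \Mat_{n,n}(\Lambda).
$$
We need two rules for computing it.

\begin{lemma}\label{lem:word}
   Let $F$ be a word in the generic matrices. Then
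   $$
      \nabla_Y F = \sum_{F = PYQ} (-1)^{\deg P}
      \bigl( \tr(P) I + \varepsilon \,{}^t\!P \bigr) Q,
   $$
   where the sum runs over the occurrences of the letter $Y$ in $F$.
\end{lemma}

\begin{proof}
   By the Leibniz rule, the occurrence $F = PYQ$ contributes
   $$
      (-1)^{\deg P} \sum_{i,j} E_{ij} P (E_{ji} + \varepsilon E_{ij}) Q.
   $$
   Now use $E_{ij} P E_{ji} = P_{jj} E_{ii}$ and $E_{ij} P E_{ij} = P_{ji} E_{ij}$.
\end{proof}

\begin{lemma}\label{lem:trace}
   For odd $k \geq 1$ and any $F \in \Mat_{n,n}(\Lambda)$,
   $$
      \nabla_Y \bigl( \tr(Y^k) F \bigr)
      = k \bigl( Y^{k-1} + \varepsilon \,{}^t(Y^{k-1}) \bigr) F - \tr(Y^k) \nabla_Y F.
   $$
\end{lemma}

\begin{proof}
   Since $s(k-1-s) \equiv s \pmod 2$, the first rule in (\ref{eq:signs}) gives
   $$
      \partial_{ji} \tr(Y^k)
      = \sum_{s=0}^{k-1} (-1)^s \tr \bigl( Y^s (\partial_{ji} Y) Y^{k-1-s} \bigr)
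      = k \tr \bigl( (E_{ji} + \varepsilon E_{ij}) Y^{k-1} \bigr).
   $$
   This is the $(i,j)$ entry of $k(Y^{k-1} + \varepsilon \,{}^t(Y^{k-1}))$.
   It remains to apply the Leibniz rule to the product $\tr(Y^k) F$.
\end{proof}

\section{Amitsur--Levitzki theorem}\label{sec:GL}

This section is the model for the next two.
We write $\nabla = \nabla_X$ and $q_k = \tr(X^k)$.

\subsection{Cayley--Hamilton type theorem for {\boldmath$X$}}

\begin{theorem}[\cite{BPS}, {\cite[Theorem 2.1]{I}}]\label{thm:CH1}
   The matrix $X$ satisfies $X^{2n} = 0$ and the relation {\rm (\ref{eq:CH1})}.
\end{theorem}

By Lemma~\ref{lem:word} and (\ref{eq:even}), for every $N \geq 0$ we have
\begin{equation}\label{eq:divX}
   \nabla X^N = n X^{N-1} - \sum_{k = 1,3,5,\ldots} q_k X^{N-1-k}.
\end{equation}
When we apply $\nabla$ a second time, the traces disappear:

\begin{proposition}\label{prop:lowerX}
   For $r \geq 1$, we have $\nabla^2 X^{2r} = (n^2 - r^2) X^{2r-2}$.
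\end{proposition}

\begin{proof}
   Let $k$ and $l$ run over $1,3,\ldots,2r-1$, and put
   $$
      S = \sum_k q_k X^{2r-1-k}, \qquad T = \sum_k q_k X^{2r-2-k}.
   $$
   From (\ref{eq:divX}) and Lemma~\ref{lem:trace}, we get
   \begin{align*}
      \nabla X^{2r} &= n X^{2r-1} - S, \\
      \nabla X^{2r-1} &= n X^{2r-2} - T, \\
      \nabla S &= \Bigl( \sum_k k \Bigr) X^{2r-2} - nT + \sum_{k,l} q_k q_l X^{2r-2-k-l}.
   \end{align*}
   The double sum is zero, because the odd elements $q_k$ anticommute.
   The two multiples of $T$ cancel in $\nabla^2 X^{2r} = n \nabla X^{2r-1} - \nabla S$,
   and $\sum_k k = r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CH1}]
   We know that $X^{2r} = 0$ for large $r$.
   If $X^{2r} = 0$ and $r > n$, then $X^{2r-2} = 0$ by Proposition~\ref{prop:lowerX}.
   Hence $X^{2n} = 0$.
   Now (\ref{eq:divX}) with $N = 2n$ is (\ref{eq:CH1}).
\end{proof}

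\begin{corollary}[Amitsur--Levitzki \cite{AL}]\label{cor:AL}
   Any complex $n \times n$ matrices $X_1,\ldots,X_{2n}$ satisfy
   $$
      \sum_{\sigma \in S_{2n}} \sgn(\sigma) X_{\sigma(1)} \cdots X_{\sigma(2n)} = 0.
   $$
\end{corollary}

\begin{proof}
   As in \cite{Ros}, take the exterior algebra on generators $\xi_1,\ldots,\xi_{2n}$.
   The substitution $X \mapsto \sum_i X_i \xi_i$ defines a homomorphism of exterior algebras.
   It sends $X^{2n}$ to the displayed sum multiplied by $\xi_1 \cdots \xi_{2n}$.
\end{proof}

\subsection{{\boldmath$GL(V)$}-invariants in {\boldmath$\Lambda(V \otimes V^*)$}}
\label{subsec:inv1}

We recall the first fundamental theorem (\cite{W}, \cite[Section 5.3]{GW}).
The $GL(V)$-invariants of $V^{\otimes p} \otimes V^{* \otimes q}$ are spanned by the tensors
obtained by matching the factors $V$ bijectively with the factors $V^*$
and placing $\sum_i e_i \otimes e^*_i$ on each pair.
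The $O(V)$-invariants of $V^{\otimes p}$ are spanned by the tensors obtained by
splitting the factors into pairs and placing $\sum_i e_i \otimes e_i$ on each pair.
If no such pairing exists, the only invariant is $0$.

Each of our algebras $\Lambda$ is an equivariant quotient of a finite sum of tensor spaces,
and invariants lift by complete reducibility.
Hence its invariants are spanned by \emph{complete contractions},
that is, products of generators whose indices are equated in pairs as above and summed.
Following the paired indices, we can factor a complete contraction, up to sign,
into closed cycles.

\begin{theorem}[cf.\ {\cite[Theorem 1.3]{I}}]\label{thm:inv1}
   $\Lambda(V \otimes V^*)^{GL(V)}$ is the exterior algebra
   on $q_1, q_3, \ldots, q_{2n-1}$.
\end{theorem}

\begin{proof}
   A closed cycle of length $k$ is the invariant $q_k$.
   By (\ref{eq:even}) and $X^{2n} = 0$,
   the listed elements therefore generate the invariants.
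   They anticommute, being odd.

   On the top exterior power of $V \otimes V^*$, an element $g$ acts
   by $\det(g)^n \det(g)^{-n} = 1$.
   So there is a nonzero invariant of degree $n^2 = 1 + 3 + \cdots + (2n-1)$.
   It must be a multiple of $q_1 q_3 \cdots q_{2n-1}$, and thus this product is nonzero.

   Suppose that the square-free monomials in the generators satisfy a nontrivial linear relation.
   Choose a monomial occurring in it with the fewest factors,
   and multiply the relation by all generators absent from that monomial.
   Every other term vanishes, and we get $q_1 q_3 \cdots q_{2n-1} = 0$, a contradiction.
\end{proof}

\section{Kostant--Rowen theorem}\label{sec:O}

Next we turn to $\Lambda(\Lambda_2(V))$ with $n \geq 2$.
In this section, we write $\nabla = \nabla_A$ and $q_k = \tr(A^k)$.

\subsection{Cayley--Hamilton type theorem for {\boldmath$A$}}

\begin{theorem}[{\cite[Theorem 4.12]{I}}; also \cite{D} for odd $n$]\label{thm:CH2}
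   The matrix $A$ satisfies $A^{2n-2} = 0$ and the relation {\rm (\ref{eq:CH2})}.
\end{theorem}

By (\ref{eq:signs}), we have ${}^t(A^k) = (-1)^k A \,{}^t(A^{k-1})$ for $k \geq 1$, and hence
\begin{equation}\label{eq:transA}
   {}^t(A^k) = (-1)^{k(k+1)/2} A^k.
\end{equation}
Together with (\ref{eq:even}), this shows that $q_k = 0$ for $k \geq 1$
unless $k \equiv 3 \pmod 4$.
It also shows that $(-1)^k \,{}^t(A^k) = \pm A^k$,
where the signs for $k = 0,1,2,\ldots$ repeat the pattern $+,+,-,-$.
Let $c_N$ be the sum of the first $N$ of these signs, so that
$$
   c_N = 0,\ 1,\ 2,\ 1 \quad \text{for} \quad N \equiv 0,\ 1,\ 2,\ 3 \pmod 4,
   \text{ respectively}.
$$
Then Lemma~\ref{lem:word} gives, for every $N \geq 0$,
\begin{equation}\label{eq:divA}
   \nabla A^N = (n - c_N) A^{N-1} - \sum_{k = 3,7,11,\ldots} q_k A^{N-1-k}.
\end{equation}

\begin{proposition}\label{prop:lowerA}
   For $r \geq 1$, we have
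   $\nabla^2 A^{2r} = (n-1-r)(n+r-c_{2r}) A^{2r-2}$.
\end{proposition}

\begin{proof}
   Let $k$ and $l$ run over those of $3,7,11,\ldots$ which are less than $2r$, and put
   $$
      c = c_{2r}, \qquad
      S = \sum_k q_k A^{2r-1-k}, \qquad T = \sum_k q_k A^{2r-2-k}.
   $$
   For these $k$, we have $c_{2r-1-k} = c$,
   and ${}^t(A^{k-1}) = -A^{k-1}$ by (\ref{eq:transA}).
   Thus (\ref{eq:divA}) and Lemma~\ref{lem:trace} give
   \begin{align*}
      \nabla A^{2r} &= (n-c) A^{2r-1} - S, \\
      \nabla A^{2r-1} &= (n-1) A^{2r-2} - T, \\
      \nabla S &= \Bigl( \sum_k 2k \Bigr) A^{2r-2} - (n-c) T
                  + \sum_{k,l} q_k q_l A^{2r-2-k-l}.
   \end{align*}
   Again the double sum is zero, and the multiples of $T$ cancel in $\nabla^2 A^{2r}$.
   With $s = \lfloor r/2 \rfloor$, we have
   $$
      \sum_k 2k = 2 \bigl( 3 + 7 + \cdots + (4s-1) \bigr) = 2s(2s+1) = r(r+1-c).
   $$
   So $\nabla^2 A^{2r}$ is $A^{2r-2}$ multiplied by
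   $(n-c)(n-1) - r(r+1-c) = (n-1-r)(n+r-c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CH2}]
   The scalar in Proposition~\ref{prop:lowerA} is nonzero for $r \geq n$.
   Descending from large $r$, we obtain $A^{2n-2} = 0$.
   Now put $N = 2n-2$ in (\ref{eq:divA}).
   For $n = 2m$, we have $c_N = 2$, and the sum ends at $k = 4m-5$.
   For $n = 2m+1$, we have $c_N = 0$, and the sum ends at $k = 4m-1$.
   These are the two lines of (\ref{eq:CH2}).
\end{proof}

Substituting $A \mapsto \sum_i A_i \xi_i$ in $A^{2n-2} = 0$,
as in the proof of Corollary~\ref{cor:AL}, we get the following.

\begin{corollary}[Kostant \cite{K1}, Rowen \cite{Row1}]\label{cor:KR}
   Any complex alternating $n \times n$ matrices $A_1,\ldots,A_{2n-2}$ satisfy
   $$
      \sum_{\sigma \in S_{2n-2}} \sgn(\sigma) A_{\sigma(1)} \cdots A_{\sigma(2n-2)} = 0.
   $$
\end{corollary}

\subsection{{\boldmath$O(V)$}-invariants in {\boldmath$\Lambda(\Lambda_2(V))$}}

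\begin{theorem}[cf.\ {\cite[Theorem 4.5]{I}}]\label{thm:inv2}
   $\Lambda(\Lambda_2(V))^{O(V)}$ is the exterior algebra
   on $q_3, q_7, \ldots, q_{4m-5}$ for $n = 2m$,
   and on $q_3, q_7, \ldots, q_{4m-1}$ for $n = 2m+1$.
\end{theorem}

\begin{proof}
   Since $a_{ji} = -a_{ij}$, a closed cycle of length $k$ is $\pm q_k$.
   By Section~\ref{subsec:inv1} and $A^{2n-2} = 0$,
   the listed elements generate the invariants.
   As in Theorem~\ref{thm:inv1}, it remains to see that their product is nonzero.

   Let $n = 2m+1$.
   On the top exterior power of $\Lambda_2(V)$, an element $g \in O(V)$ acts
   by $\det(g)^{n-1} = 1$.
   So there is a nonzero invariant of degree $n(n-1)/2 = 3 + 7 + \cdots + (4m-1)$,
   which forces $q_3 q_7 \cdots q_{4m-1} \ne 0$.

   Let $n = 2m$. The product is empty for $m = 1$, so assume $m \geq 2$.
   Setting the last row and column of $A$ equal to zero sends $q_3 q_7 \cdots q_{4m-5}$
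   to the same product for size $2m-1$, which we have just shown to be nonzero.
\end{proof}

\section{Itoh's theorem for alternating and symmetric matrices}\label{sec:mixed}

Our last case is $\Lambda(\Lambda_2(V) \oplus S_2(V^*))$.
It is the easiest one for our method, because no traces survive.

\subsection{Cayley--Hamilton type theorem for {\boldmath$A$} and {\boldmath$B$}}

\begin{theorem}[{\cite[Theorem 5.5]{I}}]\label{thm:CH3}
   The matrices $A$ and $B$ satisfy $(AB)^{n-1} A = 0$.
\end{theorem}

By (\ref{eq:signs}), we have ${}^t(AB) = BA$,
so $(AB)^k$ and $(BA)^k$ are transposes of each other and have equal traces.
For $k \geq 1$, these traces are also opposite, again by (\ref{eq:signs}). Hence
\begin{equation}\label{eq:trAB}
   \tr((AB)^k) = \tr((BA)^k) = 0 \qquad (k \geq 1).
\end{equation}

\begin{proposition}\label{prop:lowerAB}
   For $r \geq 1$, we have
   $$
      \nabla_B (BA)^r = (n+r) (AB)^{r-1} A, \qquad
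      \nabla_A \bigl( (AB)^{r-1} A \bigr) = (n-r) (BA)^{r-1}.
   $$
\end{proposition}

\begin{proof}
   By Lemma~\ref{lem:word}, the two left hand sides are, respectively,
   \begin{align*}
      &\sum_{k=0}^{r-1} \bigl( \tr((BA)^k) I + (AB)^k \bigr) A (BA)^{r-1-k}, \\
      &\sum_{k=0}^{r-1} \bigl( \tr((AB)^k) I - (BA)^k \bigr) (BA)^{r-1-k}.
   \end{align*}
   The traces equal $n$ for $k = 0$, and vanish otherwise by (\ref{eq:trAB}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CH3}]
   Proposition~\ref{prop:lowerAB} gives
   $\nabla_A \nabla_B (BA)^r = (n^2 - r^2)(BA)^{r-1}$.
   Descending from large $r$, we obtain $(BA)^n = 0$.
   Therefore $2n (AB)^{n-1} A = \nabla_B (BA)^n = 0$.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.1]{I}}]\label{cor:Itoh}
   Let $A_1,\ldots,A_n$ be alternating and $B_1,\ldots,B_{n-1}$ symmetric
   complex $n \times n$ matrices. Then
   $$
      \sum_{\sigma \in S_n} \sum_{\tau \in S_{n-1}} \sgn(\sigma) \sgn(\tau)
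      A_{\sigma(1)} B_{\tau(1)} \cdots A_{\sigma(n-1)} B_{\tau(n-1)} A_{\sigma(n)} = 0.
   $$
\end{corollary}

\begin{proof}
   Take the exterior algebra on $\xi_1,\ldots,\xi_n,\eta_1,\ldots,\eta_{n-1}$,
   and substitute $A \mapsto \sum_i A_i \xi_i$ and $B \mapsto \sum_j B_j \eta_j$.
   The image of $(AB)^{n-1} A$ is the displayed sum multiplied by
   $\xi_1 \eta_1 \cdots \xi_{n-1} \eta_{n-1} \xi_n$.
\end{proof}

\subsection{{\boldmath$GL(V)$}-invariants in {\boldmath$\Lambda(\Lambda_2(V) \oplus S_2(V^*))$}}

\begin{theorem}[{\cite[Theorem 5.3]{I}}]\label{thm:inv3}
   The only $GL(V)$-invariants in $\Lambda(\Lambda_2(V) \oplus S_2(V^*))$ are the constants.
\end{theorem}

\begin{proof}
   A complete contraction pairs each index of an $a_{ij}$ with an index of a $b_{kl}$.
   So the two kinds of generators alternate along every closed cycle,
   and the cycle equals $\pm \tr((AB)^s)$ for some $s \geq 1$.
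   This is zero by (\ref{eq:trAB}).
\end{proof}

\begin{remarks}
   (1) The lowering formulas also show that the descent cannot go further.
   In each case the scalar vanishes for only one positive value of $r$.
   Hence repeated lowering takes $X^{2n-2}$, $A^{2n-4}$ and $(BA)^{n-1}$
   to nonzero multiples of $I$, and these three matrices are nonzero.

   \medskip

   \noindent
   (2) The relations in Theorems~\ref{thm:CH1}, \ref{thm:CH2} and \ref{thm:CH3}
   have integer coefficients, so they hold in the exterior algebras over $\mathbb{Z}$.
   Consequently Corollaries~\ref{cor:AL}, \ref{cor:KR} and \ref{cor:Itoh}
   hold over any commutative ring,
   provided that alternating matrices are required to have zero diagonal.
\end{remarks}

\end{document}
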